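\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}\newcommand{\oo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}\newcommand{\cA}{\mathcal A}\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}\newcommand{\St}{\widehat{\mathrm{St}}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rec}{rec}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the exceptional zero formula\\
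for anticyclotomic $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hern\'andez Barrios and Molina Blanco expressed the $r$-th derivative of an
anticyclotomic $p$-adic $L$-function with $r$ exceptional primes in terms of
plectic points and Tate periods. We give a shorter proof in the same generality.
Along a formal line of characters, each exceptional prime contributes a local
cohomology class that is divisible by the parameter of the line. The factors at
good primes come from inclusion--exclusion on a quadratic order. We also
determine the sign in the formula and correct two normalizing constants.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A $p$-adic $L$-function of an elliptic curve can vanish for a local reason: at a
prime of multiplicative reduction its interpolation factor may be zero. In their
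$p$-adic form of the Birch and Swinnerton-Dyer conjecture, Mazur, Tate and
Teitelbaum \cite{MTT} predicted that the lost information reappears in a
derivative. Bertolini and Darmon found two anticyclotomic instances of this. At
an inert prime the derivative computes a Heegner point \cite{BD98}, and at a
split prime it involves the Tate period \cite{BD99}.

Over a number field several primes can be exceptional at once. Spie\ss{}
\cite{Sp} and Dasgupta--Spie\ss{} \cite{DS} developed a cohomological method for
this situation. Bergunde and Gehrmann \cite{BG} adapted it to anticyclotomic
extensions and computed the leading term for split primes. Fornea and Gehrmann
\cite{FG} treated inert primes, where their plectic points appear. Finally,
Hern\'andez Barrios and Molina Blanco \cite[Theorem 7.2]{HM} allowed any mixture
of split, inert and ramified primes, together with primes of good ordinary
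reduction. Their result takes the following form; the precise version is
Theorem \ref{main}.

\medskip\noindent\textbf{Theorem.}
\emph{Let $\mu$ be the anticyclotomic measure attached to a modular elliptic
curve $E/F$, a quadratic extension $K/F$ and a set $S=S_+\sqcup S_-$ of primes
above $p$, multiplicative on $S_+$ and good ordinary on $S_-$. Let $\xi$ be a
finite character that is exceptional at all $r$ primes of $S_+$. Assume Oda's
conjecture. Then $\mu\in I_\xi^r$ and
\[
\mu\equiv m^{-1}\,e_{S_-}\cdot\varphi\circ\rec_{S_+}(\mathsf q\otimes Q_\xi)
\pmod{I_\xi^{r+1}}.
\]
Here $m$ is a unit index and $e_{S_-}$ is an explicit product of local factors.
The tensor $\mathsf q$ collects the normalized Tate periods at the primes of
$S_+$ that split in $K$, and $Q_\xi$ is the plectic invariant at the others.}
\medskip

Our proof rests on two identities. First, it suffices to integrate
$\xi\theta$, where $\theta=\exp(X\ell)$ and $\ell$ is an additive character.
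The integral is a linear function of a product of local classes
$\partial\theta_\p$, and $\partial$ kills constants. Hence
\[
\partial\theta_\p=X\cdot\partial\Big(\frac{\theta_\p-1}{X}\Big).
\]
This gives both the factor $X^r$ and its coefficient. Together with the
K\"unneth formula for a free abelian group, it replaces the spectral sequence
construction of $S$-fundamental classes and the twelve-term diagram for
derivatives of characters in \cite[\S3, \S7.1]{HM}.

Second, the units of a local quadratic order are the complement of its maximal
ideals. This expresses the vector defining $\mu$ at a good prime through at most
four spherical vectors. It replaces the Saito--Tunnell theorem, the intertwining
operators and all the integrals of matrix coefficients in \cite[\S8]{HM}.

No lemma of \cite{HM} is used. Besides Oda's conjecture, which is also assumed
there, we quote the results needed to define the two sides: the boundedness of
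the automorphic class and the existence of plectic points. When all primes of
$S_+$ split, we quote Waldspurger's formula to write a toric period as the square
root of an $L$-value. Remark \ref{compare} explains our corrections to the
printed statement.

Several ingredients are due to others. The cocycles $\partial\ell_\p$ and the use
of logarithmic moments come from \cite{Sp}. The idea of subtracting $1$ from a
local character and working modulo constants is that of \cite[\S3]{DS} and
\cite[\S1]{BG}; our simplification is to restrict to a line, where one can
divide. Lemma \ref{plectic} is essentially an observation of \cite{FG}. The
vectors in \S\ref{app} are Godement sections, used for norm relations in
\cite{LSZ}, and the relations among them are a form of the regularization of
Heegner points in \cite{BD96}.

\section{Setup and notation}

Let $K/F$ be a quadratic extension of number fields. Let $B\supset K$ be a
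quaternion algebra over $F$ that splits at an archimedean place exactly when $K$
does, and let $u$ be the number of such places. Put $G=B^\times/F^\times$,
$T=K^\times/F^\times$ and $\Gamma=T(F)_+$, where $+$ denotes the elements lying
in the identity component at infinity. For a finite set of primes $\Sigma$ write
$T_f=T(\A_F^\infty)=T_\Sigma\times T^\Sigma$. We write $\oo_\p$ for the integers
of $F_\p$ and $\varpi_\p$ for a uniformizer.

Fix $\C\simeq\C_p$. Functions are $\C_p$-valued unless stated otherwise, and
groups translate them by $(tf)(z)=f(t^{-1}z)$. The symbols $C$ and $C^0$ denote
continuous and locally constant functions, and a subscript $c$ means compact
support. For $A=T_\p$ or $K_\p^\times$, let $\hat A$ be the $p$-adic completion
of $A$ tensored with $\C_p$.

Let $E/F$ be a modular elliptic curve whose automorphic representation $\Pi$
transfers to a representation $\pi$ of $G$. Let $S=S_+\sqcup S_-$ be a set of
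primes above $p$ at which $B$ splits, with $E$ multiplicative on $S_+$ and good
ordinary on $S_-$. Write $S_+=S^1\sqcup S^2$, where $S^1$ consists of the primes
that split in $K$. Put $r=\#S_+$, $s=\#S^1$ and $Y=T^{S_+}$.

For $\p\in S$ fix $B_\p\simeq\mathrm M_2(F_\p)$ so that $K_\p^\times$ is not
contained in the upper triangular group $P$. Let $\tau_\p,\bar\tau_\p$ be the
fixed points of $T_\p$, and use the coordinate
\[
z(w)=\frac{w-\bar\tau_\p}{w-\tau_\p},\qquad w\in\PP^1(F_\p).
\]
The map $t\mapsto z(t\infty)$ identifies $T_\p$ with $F_\p^\times$ if $\p$
splits, and with the norm one elements of $K_\p$ otherwise. Thus $\PP^1(F_\p)$
becomes $T_\p\cup\{0,\infty\}$ or $T_\p$, with $T_\p$ acting by multiplication.

\section{Fundamental classes of tori}

Let $U_T=\prod_vT(\oo_v)$ for a fixed integral model of $T$, and put
$\cO_+=\Gamma\cap U_T$ and $\cO_+^\Sigma=\Gamma\cap T_\Sigma U_T$. The group
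$T_f/\Gamma U_T$ is finite. By the unit theorem, the torsion of $\cO_+$ has a
complement $\Lambda\simeq\Z^u$. Fix a generator $[\Lambda]$ of
$H_u(\Lambda,\Z)$.

For a $\Gamma$-module $M$ and $f\in M^\Lambda$, let $[f]\in H_u(\Gamma,M)$ be
the image of $f\cap[\Lambda]$. Since $\Gamma$ is abelian and acts trivially on
its own homology, $[\gamma f]=[f]$ for $\gamma\in\Gamma$. Call
$\omega\in C_c(T_f/U_T)$ a \emph{cutoff} if
$\sum_{\gamma\in\Gamma/\cO_+}\gamma\omega=1$.

\begin{lemma}\label{cutoff}
The class $\eta=[\omega]\in H_u(\Gamma,C_c(T_f/U_T))$ is the same for all
cutoffs $\omega$.
\end{lemma}
\begin{proof}
The difference of two cutoffs has sum zero on each $\Gamma$-orbit of the
discrete set $T_f/U_T$. It is therefore a finite sum of functions $\gamma f-f$.
\end{proof}

The fundamental class of \cite{HM} is $\eta$: it is defined there by the
characteristic function of a set of representatives for $T_f/\Gamma U_T$.

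For each $\p\in S^1$, finiteness of the class group gives $\gamma_\p\in\Gamma$
with $\ord_\p\gamma_\p>0$ that lies in $T(\oo_v)$ for all finite $v\ne\p$. Put
\[
\Lambda'=\Lambda\times\prod_{\p\in S^1}\gamma_\p^\Z\simeq\Z^{u+s},\qquad
A_\p=\begin{cases}\oo_\p\setminus\gamma_\p\oo_\p,&\p\in S^1,\\
T_\p,&\p\in S^2.\end{cases}
\]
Cup products will be taken in a fixed order.

\begin{lemma}\label{kun}
\textup{(a)} There is a cutoff of the form
$\omega=\omega^Y\otimes\bigotimes_{\p\in S_+}\one_{A_\p}$ with
$\omega^Y\in C_c^0(Y)^{\Lambda'}$.

\textup{(b)} There is a generator $[\Lambda']$ of $H_{u+s}(\Lambda',\Z)$ with
the following property. Let $c_0$ be a $\Lambda'$-invariant element of a
$\Gamma$-module. For $\p\in S^1$ let $c_\p$ be a $1$-cocycle of $\Lambda'$ in a
$\Gamma$-module, such that both the cocycle and the action of $\Lambda'$ factor
through the quotient $\gamma_\p^\Z$. Then, in the homology of $\Gamma$,
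\[
\Big(c_0\cup\bigcup_{\p\in S^1}c_\p\Big)\cap[\Lambda']
=\Big[c_0\otimes\bigotimes_{\p\in S^1}c_\p(\gamma_\p)\Big].
\]
\end{lemma}
\begin{proof}
(a) The translates of $\prod A_\p$ by $\prod\gamma_\p^\Z$ tile $T_{S_+}$. The
group $\Gamma$ acts on $Y/(Y\cap U_T)$ with finitely many orbits and with
stabilizer $\cO_+^{S_+}$, in which $\cO_+\Lambda'$ has finite index. Take for
$\omega^Y$ the characteristic function of a set of orbit representatives,
divided by this index.

(b) Take $[\Lambda']=\pm[\Lambda]\times\prod[\gamma_\p^\Z]$. The cup product is
a cross product, so the cap product is computed factor by factor, up to a sign
depending only on $u$ and $s$. On an infinite cyclic group,
$c\cap[\gamma^\Z]$ is the class of $c(\gamma)$.
\end{proof}

\section{Cohomology classes attached to elliptic curves}

\subsection{The automorphic class}

For $\p\in S$, the local component $V_\p$ of $\pi$ is a quotient of
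\[
\Ind\chi_\p=\Big\{f\in C^0(\GL_2(F_\p)):
f\big(\big(\begin{smallmatrix}x_1&*\\0&x_2\end{smallmatrix}\big)g\big)
=\chi_\p(x_1/x_2)f(g)\Big\},
\]
on which $G(F_\p)$ acts by right translation. Here $\chi_\p$ is unramified.

If $\p\in S_+$, then $\chi_\p^2=1$. Put $\varepsilon_\p=\chi_\p\circ\det$.
Sending $f$ to $g\mapsto\varepsilon_\p(g)f(g^{-1}\infty)$ identifies $V_\p$ with
the twist of $C^0(\PP^1(F_\p))/\C_p$ by $\varepsilon_\p$. Its completion
$\hat V_\p$ for the supremum norm is the twist of
$\St_\p=C(\PP^1(F_\p))/\C_p$.

If $\p\in S_-$, then $V_\p=\Ind\chi_\p$, and $\chi_\p(\varpi_\p)^{-1}$ is the
unit root of Frobenius. In particular $\chi_\p^2\neq1$. We take as unit ball of
$V_\p$ the integral span of the orbit of a spherical vector. Let $\hat V_S$ be
the completion of $V_S=\bigotimes_{\p\in S}V_\p$.

Write $\cA^\Sigma(V,W)$ for the functions
$G(\A_F^{\Sigma\cup\infty})\to\mathrm{Hom}(V,W)$ of a fixed, sufficiently small
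level. The curve $E$ and a sign character $\lambda$ of $G(F)/G(F)_+$ give an
Eichler--Shimura class
\[
\phi\in H^u\big(G(F)_+,\cA^S(V_S,\C_p)\big)^\lambda .
\]
A vector $v\in V_\Sigma$, with $\Sigma\subset S$, gives a class $\phi(v)$ for
the set $S\setminus\Sigma$, by the rule
$\phi(v)(g_\Sigma,g^S)=\phi(g^S)(g_\Sigma v\otimes\cdot\,)$.

These cohomology groups do not change if only uniformly bounded linear forms are
allowed. This standard fact underlies the construction of the measure. It holds
because each unit ball has a two-term resolution by finitely supported functions
on the vertices or edges of the Bruhat--Tits tree, and cohomology of arithmetic
groups commutes with flat base change; see \cite[Proposition 5.6]{Sp},
\cite[\S3.2]{Ge} and \cite{HM2}. We always use bounded cocycles, so they can be
evaluated on $\hat V_S$.

\subsection{Toric periods}

Put $\cN=C_c^0(T^S)\otimes\hat V_S$. The pairing
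$(\alpha,f)\mapsto\int_{T^S}\alpha(t)(f(t))\,dt$ turns $\phi$ into a linear form
\[
\phi:H_u(\Gamma,\cN)\longrightarrow\C_p.
\]
We use the Haar measures of \cite{HM}, absorbing the factor $[T(F):\Gamma]^{-1}$
into the measure on $T^S$. The pairings over $T(F)$ and over $\Gamma$ are
identified in \cite[\S4.2]{HM}, so we use this one normalization for both the
measure and the plectic points.

Fix a finite order character $\xi$ of $T(\A_F)/T(F)$ with $\xi_\infty=\lambda$
and $\xi|_{T_\p}=\varepsilon_\p$ for all $\p\in S_+$. If $v\in\hat V_S$ is fixed
by an open subgroup of $T_S$, define a $\Gamma$-equivariant map
$j_v:C_c^0(T_f)\to\cN$ and a period $\cP(v)$ by
\[
j_v(f)(t^S)=\int_{T_S}(\xi f)(t_S,t^S)\,t_Sv\,dt_S,\qquad
\cP(v)=\phi[j_v(\omega)].
\]
Here $\omega$ is any cutoff. For $t\in T_S$ we have
$j_{tv}(\omega)=\xi(t)^{-1}j_v(t\omega)$, and $t\omega$ is again a cutoff. Thus
Lemma \ref{cutoff} gives
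\begin{equation}\label{equiv}
\cP(tv)=\xi(t)^{-1}\cP(v).
\end{equation}

\section{Anticyclotomic $p$-adic $L$-functions}

For $\p\in S$ define the $T_\p$-equivariant map $\delta_\p:C_c^0(T_\p)\to V_\p$
as follows: $\delta_\p f$ is the element of $\Ind\chi_\p$ supported on
$PK_\p^\times$ with $\delta_\p f(t)=f(t^{-1})$. For $\p\in S_+$, the vector
$\delta_\p(\varepsilon_\p f)$ is simply $f$ extended by zero to $\PP^1(F_\p)$.
So $\delta_\p$ is bounded in this case, and it is bounded for $\p\in S_-$ by
Lemma \ref{local}. We write $\delta$ for tensor products of these maps, extended
by continuity.

Let $\cG_T$ be the Galois group attached to $T$ by class field theory. As in
\cite{HM}, a statement about measures on $\cG_T$ means the statement on
$\cG=\cG_T/\rec(U^S)$ for every sufficiently small compact open subgroup
$U^S\subset T^S$. The group $\cG$ is the product of some $\Z_p^d$ and a finite
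group. We regard functions on $\cG$ as $\Gamma$-invariant functions on $T_f$.
The $p$-adic $L$-function is the measure
\[
\int_\cG g\,d\mu=\phi[\delta(g\omega)].
\]

Let $I_\xi$ be the ideal of measures that annihilate $\xi$. For $\sigma\in\cG$,
let $\varphi(\sigma)\in I_\xi$ be the measure
$g\mapsto\xi(\sigma)^{-1}g(\sigma)-g(1)$. Multiplying the maps
$\varphi\circ\rec_\p$ gives
\[
\varphi\circ\rec_{S_+}:\bigotimes_{\p\in S_+}\hat T_\p\longrightarrow
I_\xi^r/I_\xi^{r+1}.
\]
For a continuous homomorphism $\ell:\cG\to\Q_p$, put $\ell_\p=\ell|_{T_\p}$ and
\[
L_\ell(\nu)=\int_\cG\xi\exp(X\ell)\,d\nu\in\C_p[[X]].
\]
This is a ring homomorphism in $\nu$, and it sends $\varphi(\sigma)$ to
$\exp(X\ell(\sigma))-1$. Hence
\begin{equation}\label{rec}
L_\ell\circ\varphi\circ\rec_{S_+}\equiv X^r\bigotimes_{\p\in S_+}\ell_\p
\pmod{X^{r+1}}.
\end{equation}

\begin{lemma}\label{lines}
A measure $\nu$ lies in $I_\xi^k$ if and only if $X^k$ divides $L_\ell(\nu)$ for
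every $\ell$.
\end{lemma}
\begin{proof}
After twisting we may assume $\xi=1$. The algebra of measures is a product of
rings of bounded power series in $Z_1,\dots,Z_d$, one for each character of the
torsion of $\cG$. The ideal $I_1$ is $(Z_1,\dots,Z_d)$ in the factor of the
trivial character, and the unit ideal in the others. The map $L_\ell$ projects
to that factor and substitutes $Z_i=\exp(b_iX)-1$, where $(b_i)$ ranges over
$\Q_p^d$ as $\ell$ varies. A non-zero homogeneous polynomial cannot vanish on
$\Q_p^d$.
\end{proof}

\section{Tate periods and plectic points}

\subsection{Oda's conjecture}

Let $\p\in S^1$ and let $l:F_\p^\times\to\Q_p$ be a continuous homomorphism.
Choose a continuous function $f$ on $\GL_2(F_\p)$ such that
$f\big(\big(\begin{smallmatrix}*&*\\0&y\end{smallmatrix}\big)g\big)=f(g)+l(y)$.
The cocycle $g\mapsto(1-g)f$ defines a class
$\kappa(l)\in H^1(G(F_\p),\St_\p)$, which is linear in $l$ and independent
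of $f$.

\begin{lemma}\label{restr}
The restriction of $-\kappa(l)$ to $T_\p$ is the class of
$t\mapsto(1-t)(l\one_{\oo_\p})$.
\end{lemma}
\begin{proof}
If $g$ has lower row $(c,d)$, then $g^{-1}\infty$ has coordinate
$z=(c\bar\tau_\p+d)/(c\tau_\p+d)$. Take $f=l(c\tau_\p+d)$ where $z\in\oo_\p$,
and $f=l(c\bar\tau_\p+d)$ elsewhere. For $z\ne0$ we have
$f=l(c\bar\tau_\p+d)-(l\one_{\oo_\p})(z)$. The torus changes the first term by
constants, since the column $(\bar\tau_\p,1)$ is an eigenvector.
\end{proof}

Let $q_{E,\p}$ be the Tate period. Put
$\mathsf q_\p=q_{E,\p}^{1/\ord_\p q_{E,\p}}\in\hat T_\p$ and
$\mathsf q=\bigotimes_{\p\in S^1}\mathsf q_\p$. We assume Oda's conjecture
\cite[Conjecture 3.8]{GMM}, that is, the equality of automorphic and arithmetic
$\mathcal L$-invariants. At the primes of $S^1$ we take it in the form used in
\cite[\S7.2]{HM}: for all $v\in V_{S_-}$ and all homomorphisms $l_\p$,
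\begin{equation}\label{oda}
\phi(v)\cup\bigcup_{\p\in S^1}\kappa(l_\p)
=\prod_{\p\in S^1}l_\p(\mathsf q_\p)\cdot
\phi(v)\cup\bigcup_{\p\in S^1}\kappa(\ord_\p).
\end{equation}

\subsection{Plectic invariants}\label{secpl}

For $\p\in S^1$ put $x_\p=\one_{\oo_\p}/\vol(\oo_\p^\times)\in V_\p$. For
$\q\in S_-$ let $x_\q\neq0$ be fixed by the units of a maximal order of $B_\q$
whose intersection with $K_\q$ has the same conductor as $\xi_\q$. Put
$x=x_{S^1}\otimes x_{S_-}$.

Suppose first that $S^2\ne\emptyset$. The products below run over $\p\in S^2$.
Let $\Delta_\p\supset\Delta_\p^0$ be the divisors and the degree zero divisors
on $K_\p\setminus F_\p$. To $\tau'-\tau$ attach the function
$w\mapsto(w-\tau')/(w-\tau)$, viewed in $\St_\p\otimes\hat K_\p^\times$.
Evaluating $\phi(x)$ on these functions gives the multiplicative integral
\[
i\phi(x)\in H^u\Big(G(F)_+,\cA^{S^2}\big(\textstyle\bigotimes\Delta_\p^0,
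\bigotimes\hat K_\p^\times\big)(\prod\varepsilon_\p)\Big).
\]
Under Oda's conjecture, its image with coefficients in
$\bigotimes\hat K_\p^\times/\langle q_{E,\p}\rangle$ extends uniquely to a
$\pi$-isotypic class $\psi$ on $\bigotimes\Delta_\p$. This is the construction
of \cite{FG}, recalled in \cite[\S6]{HM}.

Let $\mathcal F\subset T^{S^2}$ be a union of cosets of $U_T\cap T^{S^2}$, one
from each $\Gamma$-orbit. The \emph{plectic point} $P_\xi$ is obtained by
restricting $\psi$ to $\Gamma$, evaluating at $\bigotimes\tau_\p$ and pairing
with $[\xi\one_{\mathcal F}]$. With $\sigma_\p$ the conjugation of $K_\p$, put
\[
Q_\xi=\prod(\sigma_\p-1)P_\xi,\qquad m=[\cO_+^{S^2}:\cO_+].
\]

\begin{lemma}\label{plectic}
We have $Q_\xi\in\bigotimes\hat T_\p$, and
$\big(\bigotimes\ell_\p\big)(Q_\xi)
=m\,\cP\big(x\otimes\bigotimes\ell_\p/\vol(T_\p)\big)$.
\end{lemma}
\begin{proof}
The involution $\sigma_\p$ acts on divisors and on coefficients, commuting with
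$G(F)$ and with the Hecke operators. The class $i\phi(x)$ intertwines the two
actions, and by uniqueness so does $\psi$. Hence $Q_\xi$ is obtained by
evaluating at $\bigotimes(\bar\tau_\p-\tau_\p)$, where $\psi$ agrees with
$i\phi(x)$.

The function attached to $\bar\tau_\p-\tau_\p$ is $z$. It takes values in
$\hat T_\p$, which injects into $\hat K_\p^\times/\langle q_{E,\p}\rangle$.
Applying $\ell_\p$ turns it into the vector $\ell_\p\in\hat V_\p$. This vector
satisfies $\xi(t)\,t\ell_\p=\ell_\p$, because translation changes $\ell_\p$ by a
constant. So for $v=x\otimes\bigotimes\ell_\p/\vol(T_\p)$ the left side equals
$\phi[j_v(\one_{T_{S^2}\times\mathcal F})]$. Finally,
$m^{-1}\one_{T_{S^2}\times\mathcal F}$ is a cutoff.
\end{proof}

If $S^2=\emptyset$, we put $Q_\xi=\cP(x)$, so that the lemma still holds. In
\cite{HM} this invariant is written as the square root of an $L$-value. For
$\p\in S^1$, the vector $x_\p$ is fixed by the units of an Eichler order of
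level $\p$ containing the integers of $K_\p$. So the explicit Waldspurger
formula applies directly to $\phi(x)$. We quote it from \cite[Theorem 1.3]{Mo},
in the weight two form and with the normalizations recalled in
\cite[\S5.3]{HM}.

Let $\mathfrak n$ and $\mathfrak c$ be the conductors of $E$ and $\xi$, and let
$D$ and $\psi_K$ be the discriminant and the character of $K/F$. Assume, as is
done there, that at each prime $v$ either
$\ord_v\mathfrak c\ge\ord_v\mathfrak n$ or $v\nmid\mathfrak c$, and that
$v^2\nmid\mathfrak n$ if $v\nmid\mathfrak c$ and $K_v$ is a field. Let $\phi(x)$
be the Eichler--Shimura class of a form $\Phi$ fixed by the unit group $U$ of a
$\mathfrak c$-admissible Eichler order of discriminant $\mathfrak n$. Then
$\cP(x)=0$ unless
$\epsilon(\frac12,\pi_v,\xi_v)=\xi_v\psi_{K,v}(-1)\epsilon(B_v)$ for all finite
$v$, and in that case
\begin{equation}\label{wald}
\cP(x)^2=\frac{w\,2^{\#\Sigma_D}L_{\mathfrak c}(1,\psi_K)^2h^2\,\xi(k_0)}
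{|\mathfrak c^2D|^{1/2}\,C}\,L^{\Sigma}(\tfrac12,\Pi,\xi)\,
\frac{\langle\Phi,\Phi\rangle}{\langle\Psi,\Psi\rangle}\,
\frac{\vol U_0(\mathfrak n)}{\vol U}.
\end{equation}
The notation is as follows.
\begin{itemize}
\item $L^\Sigma$ omits the factors at infinity and at
$\Sigma=\{v\mid(\mathfrak n,\mathfrak c)\}$, and $L_{\mathfrak c}$ is the
product of the factors at $v\mid\mathfrak c$.
\item $\Sigma_D=\{v\mid(\mathfrak n,D):v\nmid\mathfrak c\}$,
$h=[\cO_+:\Lambda]$, and $\Psi$ is the normalized newform of $\Pi$.
\item $w$ is the eigenvalue of the Atkin--Lehner element $W$ at the primes of
$\mathfrak n$ not dividing $\mathfrak cD$. The idele $k_0\in T(\A_F)$ satisfies
$k_0^{-1}J_0\in G(F_\infty)_+WU$, where $J_0\in G(F)\setminus T(F)$ normalizes
$T$.
\item $C$ has one factor $-4\pi^2$, $16\pi^3$ or $-8\pi^3$ for each split real,
non-split real or complex place.
\end{itemize}

\section{Plectic points and derivatives of $p$-adic $L$-functions}

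\subsection{Dividing the local classes}

Fix $\ell$, and put $R=\C_p[X]/(X^{r+1})$ and
$\theta=\exp(X\ell):T_f/\Gamma\to R^\times$. Let $\omega$ be the cutoff of Lemma
\ref{kun}(a). Consider
\[
M=C_c(Y/U^S)\otimes\bigotimes_{\p\in S_+}\St_\p,\qquad
\delta_\xi:M\to\cN,\quad f\otimes f'\mapsto\delta(\xi f)\otimes f'.
\]
The map $\delta_\xi$ is $\Gamma$-equivariant, since
$\xi|_Y=\prod\varepsilon_\p$ on $\Gamma$. If $f\in M$ is the extension by zero
of a compactly supported function on $T_f$, then $\delta_\xi f=\delta(\xi f)$.
Define the $R$-linear form
\[
\cI:H^s(\Lambda',M\otimes R)\longrightarrow R,\qquad
\cI(c)=\phi\big(\delta_\xi(c\cap[\Lambda'])\big).
\]

For $\p\in S_+$, let $T_\p$ act on $R$-valued functions by
$t*f=\theta_\p(t)\,tf$. Twist the action of $Y$ in the same way by
$\theta^Y=\theta|_Y$. Since $\theta$ is trivial on $\Gamma$, the tensor product
of these actions is the untwisted action of $\Gamma$ on $M\otimes R$. Note that
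\begin{equation}\label{star}
t*(\theta_\p f)=\theta_\p\cdot tf,
\end{equation}
and similarly on $Y$.

Let $f\in C(T_\p,R)$ be such that $f-t*f$ is constant for every $t\in T_\p$. We
attach to $f$ a class $\partial f$ in the cohomology of $T_\p$, acting on
$\St_\p\otimes R$ by $*$.
\begin{itemize}
\item If $\p\in S^2$, then $\partial f\in H^0$ is $f$ modulo constants.
\item If $\p\in S^1$, then $\partial f\in H^1$ is the class of the cocycle
$t\mapsto f\one_{\oo_\p}-t*(f\one_{\oo_\p})$. Its values are constant near $0$
and vanish near $\infty$, so they extend continuously to $\PP^1(F_\p)$.
\end{itemize}
The map $\partial$ is $R$-linear, and $\partial1=0$. In the second case this is
because $\one_{\oo_\p}$ is itself continuous on $\PP^1(F_\p)$. We use the same
notation modulo $X$, where $*$ is ordinary translation.

\begin{proposition}\label{divide}
In $R$ we have
$L_\ell(\mu)=X^r\,\cI\big(\omega^Y\cup\bigcup_{\p\in S_+}\partial\ell_\p\big)$.
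\end{proposition}
\begin{proof}
Let $\p\in S^1$. By \eqref{star}, $\partial\theta_\p$ is represented by
$\theta_\p$ times the cocycle $t\mapsto\one_{\oo_\p}-\one_{t\oo_\p}$. The latter
is a cocycle of $T_\p/\oo_\p^\times$ in $C_c(T_\p/\oo_\p^\times)$, and its value
at $\gamma_\p$ is $\one_{A_\p}$. Apply Lemma \ref{kun}(b) to these cocycles with
$c_0=\omega^Y\otimes\one_{T_{S^2}}$, and multiply by the $\Gamma$-invariant
function $\theta$. We obtain
\[
L_\ell(\mu)=\phi[\delta_\xi(\theta\omega)]
=\cI\Big(\theta^Y\omega^Y\cup\bigcup_{\p\in S_+}\partial\theta_\p\Big).
\]
For $\p\in S_+$ put $\theta'_\p=(\exp(X\ell_\p)-1)/X$, dividing in $\C_p[[X]]$.
Then $\theta'_\p-t*\theta'_\p$ is the constant $\theta'_\p(t)$, so
$\partial\theta'_\p$ is defined. From $\theta_\p=1+X\theta'_\p$ we get
\[
\partial\theta_\p=X\,\partial\theta'_\p .
\]
Take out these $r$ factors of $X$. What remains matters only modulo $X$, where
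$\theta^Y=1$ and $\theta'_\p=\ell_\p$.
\end{proof}

\subsection{The exceptional zero formula}

Let $e_{S_-}=\prod_{\q\in S_-}e_\q$, with $e_\q$ as in \eqref{eq}. By Lemma
\ref{square}, it is a square root of the factor $\epsilon_{S_-}(\pi,\xi)$ of
\cite{HM}.

\begin{theorem}\label{main}
Let $\xi$ be a finite order character with $\xi_\infty=\lambda$ and
$\xi|_{T_\p}=\varepsilon_\p$ for all $\p\in S_+$. Then $\mu\in I_\xi^r$. Under
Oda's conjecture,
\[
\mu\equiv[\cO_+^{S^2}:\cO_+]^{-1}\,e_{S_-}\cdot
\varphi\circ\rec_{S_+}(\mathsf q\otimes Q_\xi)\pmod{I_\xi^{r+1}}.
\]
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{divide} and Lemma
\ref{lines}. By the same results and \eqref{rec}, it remains to prove, for each
$\ell$, that
\begin{equation}\label{goal}
\cI\Big(\omega^Y\cup\bigcup_{\p\in S_+}\partial\ell_\p\Big)
=m^{-1}e_{S_-}\prod_{\p\in S^1}\ell_\p(\mathsf q_\p)\cdot
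\Big(\bigotimes_{\p\in S^2}\ell_\p\Big)(Q_\xi).
\end{equation}

Let $H\subset T_{S_-}$ be a product of compact open subgroups fixing $\xi$ and
$\omega^Y$, and put $v=\delta(\one_H)/\vol(H)$. For $H$-invariant
$f\in C_c(T_{S_-})$ we have
\begin{equation}\label{smooth}
\delta f=\int_{T_{S_-}}f(t)\,tv\,dt .
\end{equation}
By \eqref{smooth} and Lemma \ref{restr}, the left side of \eqref{goal} is, up to
a sign depending only on $u$ and $s$, the value of
\[
\phi(v)\cup\bigcup_{\p\in S^1}\kappa(\ell_\p)\qquad\text{on the cycle}\qquad
\Big(\xi\omega^Y\otimes\bigotimes_{\p\in S^2}\ell_\p\Big)\cap[\Lambda'].
\]
The same holds with $\ord_\p$ in place of $\ell_\p$ at the primes of $S^1$. So
\eqref{oda} allows us to replace $\partial\ell_\p$ by
$\ell_\p(\mathsf q_\p)\,\partial\ord_\p$ at all these primes.

Now $\partial\ord_\p=\partial(1+\ord_\p)$, and
$(1+\ord_\p)\one_{\oo_\p}=\sum_{j\ge0}\one_{\varpi_\p^j\oo_\p}$. The resulting
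cocycle factors through $T_\p/\oo_\p^\times$ and has $\oo_\p^\times$-invariant
values. Its value at $\gamma_\p$, viewed in $V_\p$, is
\[
\sum_{0\le j<\ord_\p\gamma_\p}\one_{\varpi_\p^j\oo_\p}
=\int_{A_\p}\xi(t)\,tx_\p\,dt .
\]
For $\p\in S^2$ we likewise have
$\ell_\p=\int_{A_\p}\xi(t)\,t\ell_\p\,dt/\vol(T_\p)$ in $\hat V_\p$. Hence Lemma
\ref{kun}(b), \eqref{smooth} and the definition of $\cP$ turn the left side of
\eqref{goal} into
\[
\prod_{\p\in S^1}\ell_\p(\mathsf q_\p)\cdot
\cP\Big(x_{S^1}\otimes v\otimes\bigotimes_{\p\in S^2}
\frac{\ell_\p}{\vol(T_\p)}\Big).
\]
By \eqref{equiv} and Lemma \ref{local}, applied at each prime of $S_-$, we may
replace $v$ by $e_{S_-}x_{S_-}$. Lemma \ref{plectic} now gives \eqref{goal}.
\end{proof}

\begin{remark}\label{compare}
The statement printed in \cite[Theorem 7.2]{HM} differs from ours in three
places.
\begin{enumerate}
\item It has $(-1)^s\epsilon_{S_-}(\pi,\xi)^{1/2}$, with an unspecified square
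root. Our proof identifies this quantity as $e_{S_-}$. In particular it is $+1$
when $S_-=\emptyset$.
\item It has $q_{E,\p}$ in place of $\mathsf q_\p$, both in \eqref{oda} and in
the conclusion. Our proof works for whichever element appears in \eqref{oda}.
However, taking $l_\p=\ord_\p$ shows that the period must be normalized to have
valuation one. This is the usual denominator of the $\mathcal L$-invariant, as
in \cite{MTT,BG}.
\item For $S^2=\emptyset$, its expression for $Q_\xi^2$ removes the Euler
factors $\zeta_\p(1)^2$ at $\p\in S_+$ from \eqref{wald} and inserts
$\zeta_\p(1)^3/\zeta_\p(2)$. It should insert $\zeta_\p(1)^2$. The surplus
matches the use there of $\zeta_\p(1)$ for the adjoint $L$-value of the
Steinberg representation, which is $\zeta_\p(2)$. (The accompanying signs
compensate for a different choice of $k_0$ at $S_+$.)
\end{enumerate}
\end{remark}

\section{Appendix: Local factors}\label{app}

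Fix $\q\in S_-$ and drop it from the notation, so that $F$, $K$, $T$ and $V$ are
now local. Let $q$ be the cardinality of the residue field, and let
$a=\chi(\varpi)$. This is a $p$-adic unit with $a^2\neq1$. Put
$\cO_j=\oo+\varpi^j\oo_K$, and let $H_j\subset T$ be the image of
$\cO_j^\times$. Let $n\ge0$ be least with $\xi|_{H_n}=1$, and put
$L_\xi=L(0,\xi\cdot\chi\circ\mathrm N)$. Thus
\[
L_\xi^{-1}=\prod_{\mathfrak Q}\big(1-\xi(\varpi_{\mathfrak Q})
\chi(\mathrm N\varpi_{\mathfrak Q})\big)\quad(n=0),\qquad L_\xi=1\quad(n>0),
\]
where $\mathfrak Q=(\varpi_{\mathfrak Q})$ runs over the maximal ideals of
$\oo_K$.

\subsection{Inclusion--exclusion}

Since $K^\times\not\subset P$, the map $k\mapsto(0,1)k$ identifies $K$ with the
space $F^2$ of row vectors. For a compact open $\oo^\times$-stable set
$\Omega\subset F^2$, define $y(\Omega)\in V$ by
\[
y(\Omega)(g)=\chi(\det g)\sum_{i\in\Z}a^{2i}\,
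\one_\Omega\big(\varpi^i(0,1)g\big).
\]
The terms vanish for $i\ll0$. For $i\gg0$ they form a geometric progression,
which we sum formally. The vector $y(\Omega)$ is additive in $\Omega$, and
\begin{equation}\label{transl}
y(\Omega g)=\chi(\det g)\,g^{-1}y(\Omega).
\end{equation}
Moreover $y(\cO_j^\times)=\delta(\one_{H_j})$, since both sides are supported on
$P\cO_j^\times$ and equal $1$ on $\cO_j^\times$. Put $y_j=y(\cO_j)\ne0$.

The vector $x$ is fixed by the stabilizer of a lattice in $K$ with multiplier
ring $\cO_n$. Such a lattice is principal, and spherical vectors are unique up
to scalars. So $x=b\cdot t_0y_n$ for some $b\in\C_p^\times$ and $t_0\in T$.
Define
\begin{equation}\label{eq}
e_\q=\frac{\xi(t_0)}{b\,\vol(H_n)\,L_\xi}.
\end{equation}

\begin{lemma}\label{local}
The map $\delta$ is bounded. If $\beta$ is a linear form on $V$ with
$\beta(tv)=\xi(t)^{-1}\beta(v)$, then
$\beta(\delta\one_H)/\vol(H)=e_\q\,\beta(x)$ for every compact open subgroup
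$H\subset\ker\xi$.
\end{lemma}
\begin{proof}
For $j\geq1$ we have $\cO_j^\times=\cO_j\setminus\varpi\cO_{j-1}$, while
$\cO_0^\times=\cO_0\setminus\bigcup\mathfrak Q$. By \eqref{transl},
\[
\delta\one_{H_j}=y_j-a^2y_{j-1},\qquad
\delta\one_{H_0}=\prod_{\mathfrak Q}\big(1-\chi(\mathrm N\varpi_{\mathfrak Q})\,
\varpi_{\mathfrak Q}^{-1}\big)\,y_0 .
\]
Each $y_j$ is a unit times a translate of $y_0$, so $\delta$ is bounded. If
$n>0$, then $\beta(y_{n-1})=0$, because $H_{n-1}$ fixes $y_{n-1}$ and $\xi$ is
non-trivial on $H_{n-1}$. In all cases we get
$\beta(\delta\one_{H_n})=L_\xi^{-1}\beta(y_n)$. Finally,
$\beta(\delta\one_H)/\vol(H)$ does not depend on $H$, by decomposition into
cosets, and $\beta(x)=b\,\xi(t_0)^{-1}\beta(y_n)$.
\end{proof}

\subsection{Comparison of constants}

It remains to match $e_\q$ with the notation of \cite{HM}. Let
$\langle\,,\rangle$ be an invariant bilinear form on $V$, scaled so that the
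spherical vector $y^\circ=y(\oo^2)$ has $\langle y^\circ,y^\circ\rangle=1$. The
stabilized vector of \cite[\S8.2]{HM} is $f_0=y(\oo^\times\times\oo)$. Let
$J\in P$ be the conjugation of $K=F^2$, and let $k_0\in T$ be such that
$k_0^{-1}J$ lies in the maximal compact subgroup fixing $x$. The $\q$-factor of
$\epsilon_{S_-}(\pi,\xi)$ is
\[
\epsilon_\q=\frac{\langle f_0,f_0\rangle}{\langle x,x\rangle}\cdot
\frac{q+1}{(q-1)(1-a^2)}\cdot
\frac{a^{2n}\,\chi\big(D/(\tau-\bar\tau)^2\big)}
{\xi(k_0)\vol(H_n)^2L_\xi^2}.
\]
Here we have written out the constants of \cite[\S7.2]{HM}. The middle factor is
$C(\pi)$. For $n=0$, the Euler factor $\varepsilon(\pi,\xi)$ of
\cite[Remark 5.4]{HM} equals $L(\frac12,\Pi,\xi)L_\xi^{-2}$. For $n>0$ we used
$\vol(H_n)=q^{-n}L(1,\psi_K)\vol(H_0)$.

\begin{lemma}\label{square}
We have $\epsilon_\q=e_\q^2$.
\end{lemma}
\begin{proof}
On $\GL_2(\oo)$, the function $y^\circ$ equals $(1-a^2)^{-1}$, and $f_0$ is the
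characteristic function of the complement of the Iwahori subgroup. So the
average of $f_0$ over $\GL_2(\oo)$ is $\frac{q}{q+1}(1-a^2)y^\circ$. By
\eqref{transl}, $y^\circ-f_0=y(\varpi\oo\times\oo)$ pairs with itself to $a^2$.
Expanding this pairing gives
\[
\langle f_0,f_0\rangle=(1-a^2)\,\frac{q-1}{q+1}.
\]

Write $\oo_K=\oo[\alpha]$, and let $c$ be the lower left entry of $\alpha$. The
quadratic equation for the fixed points of $\alpha$ shows that
$c^2(\tau-\bar\tau)^2$ generates $D$. Also $\cO_n=\oo^2g$, where $g$ has rows
$(0,1)$ and $\varpi^n(0,1)\alpha$, so that $\det g=-\varpi^nc$. By
\eqref{transl},
\[
\langle x,x\rangle=b^2\chi(\det g)^2
=b^2a^{2n}\chi\big(D/(\tau-\bar\tau)^2\big).
\]

Finally, $J$ preserves $\cO_n$. Hence the maximal compact subgroup fixing $x$
contains $t_0Jt_0^{-1}=t_0^2J$, and it meets $T$ in $H_n$. Therefore
$\xi(k_0)=\xi(t_0)^{-2}$. Substituting these three values proves the lemma.
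\end{proof}

\end{document}
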